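# All polynomial amplitude and phase surfaces for three-dimensional generalized nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the stationary similarity reductions of the three-dimensional p-q nonlinear Schrödinger (NLS) equation with a uniform prefactor and a nonconstant phase can be classified completely, provided that the nonlinearity grows at most polynomially. There are three families of amplitude and phase surfaces: planar, octahedral, and a fully three-dimensional family built from generalized Chebyshev polynomials. In particular, we find all pairs of real harmonic polynomials in three variables whose product is harmonic. One member of the third family gives an exact flow in a confining three-dimensional harmonic trap, and no other reduction of this class does so. Time-dependent extensions are also given.

## I. Introduction

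The NLS equation with varying coefficients describes light in inhomogeneous media and Bose–Einstein condensates with controlled interactions. Many of its exact solutions come from similarity transformations to equations with constant coefficients [1,2]. Yan and Konotop [3] used such a transformation to reduce the three-dimensional (3D) equation to an ordinary differential equation. In the stationary case their method needs two harmonic functions with orthogonal gradients. They tabulated four such pairs, of degree at most three.

Pairs of this kind have also been studied in their own right, for example by Elkins [4]. If the gradients also have equal length, a theorem of Baird and Wood [5] shows that a pair defined on all of $\mathbb R^3$ is planar. Mangoubi and Weller Weiser [6] found all partners of the quadratic forms $x^2+by^2-(1+b)z^2$, $b\ge1$. Agranovsky showed that a product of linear forms is harmonic exactly when its planes form a Coxeter system (see [7]), which accounts for the completely factorized examples below. I also recall a MathOverflow discussion of the local problem by R. Bryant, which I cannot cite precisely. Individual examples may occur there or in [4], but I know of no earlier classification in all degrees.

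The present paper gives that classification, assuming only that one of the two functions is a polynomial. It shows that the table in [3] is incomplete already in degree three.

Section II recalls the reduction. Section III states the result and describes the flows. Sections IV and V prove completeness. Section VI treats time-dependent and generalized reductions, and the Conclusions list what remains open.

## II. The similarity reduction

Consider
$$i\psi_t=-\tfrac12\nabla^2\psi+v\psi+\left(g_p|\psi|^{p-1}+g_q|\psi|^{q-1}\right)\psi ,\tag{1}$$
and let $\Phi$ be a real solution of
$$\mu\Phi=-\Phi''+G_p|\Phi|^{p-1}\Phi+G_q|\Phi|^{q-1}\Phi .\tag{2}$$
As shown in [3], $\psi=\rho(t)e^{i\varphi(\mathbf r,t)}\Phi(\eta(\mathbf r,t))$ solves (1) when
$$\nabla^2\eta=0,\qquad 2\rho_t+\rho\nabla^2\varphi=0,\qquad \eta_t+\nabla\varphi\cdot\nabla\eta=0,\tag{3}$$
and the potentials are
$$g_j=\tfrac12G_j\rho^{1-j}g,\qquad g=|\nabla\eta|^2,\qquad v=-\tfrac12\left(\mu g+|\nabla\varphi|^2\right)-\varphi_t .\tag{4}$$
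In the stationary case we set $\rho=1$, and (3) becomes
$$\nabla^2\eta=\nabla^2\varphi=\nabla\eta\cdot\nabla\varphi=0 .\tag{5}$$
Equivalently, $\eta$, $\varphi$ and $\eta\varphi$ are all harmonic.

A pair of nonconstant real functions satisfying (5) on $\mathbb R^3$ is called *admissible*. Two pairs are *equivalent* if they differ by isometries and dilations of space, by separate invertible affine changes of $\eta$ and $\varphi$, or by exchanging $\eta$ and $\varphi$. By Liouville's theorem, $\eta$ is a polynomial exactly when $g$ grows at most polynomially.

We write $w=x+iy$ and treat $w,z,\bar w$ as independent variables, so that
$$\nabla^2=4\partial_w\partial_{\bar w}+\partial_z^2,\qquad 
\langle X,Y\rangle:=\nabla X\cdot\nabla Y=2(X_wY_{\bar w}+X_{\bar w}Y_w)+X_zY_z .$$
The *spin* of the monomial $w^az^b\bar w^c$ is $a-c$.

## III. Surfaces and stationary solutions

### A. Amplitude and phase surfaces

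Put $D=(x^2-y^2)(y^2-z^2)(z^2-x^2)$. Define polynomials $C_k$ and $h_k$ by
$$\Pi(s)=1-ws-2zs^2+\bar ws^3+s^4,\qquad -\log\Pi=\sum_{k\ge1}C_ks^k,\qquad \frac1\Pi=\sum_{k\ge0}h_ks^k .\tag{6}$$
Up to normalization these are generalized Chebyshev polynomials of type $A_3$ [8]. For example,
$$C_3=\tfrac13w^3+2zw-\bar w,\qquad C_4=\tfrac14w^4+2zw^2+2z^2-w\bar w-1 .$$

**Table I.** Admissible pairs. The constants are real, and both functions are nonconstant.

| Family | $\eta$ | $\varphi$ | Conditions |
|---|---|---|---|
| A (planar) | $\operatorname{Re}F(w)$ | $(a+bz)\operatorname{Im}F(w)+cz$ | $F$ a polynomial, or any entire function if $a=b=0$ |
| B (octahedral) | $xyz$ | $a_1x^2+a_2y^2+a_3z^2+bD$ | $a_1+a_2+a_3=0$ |
| C (Chebyshev) | $\operatorname{Re}C_k$ | $\operatorname{Im}C_k$ | $k\ge3$ |

**Theorem.** *Every pair in Table I is admissible. Conversely, an admissible pair in which at least one function is a polynomial is equivalent to a pair in Table I.*

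Cases I and II of [3] belong to family A, with $b=0$ and $\deg F\le2$. Cases III and IV are family B with $b=0$.

We check admissibility here and prove the converse in Secs. IV and V.

For family A, use the Cauchy–Riemann equations.

For family B, note that $\langle xyz,x^2\rangle=\langle xyz,y^2\rangle=\langle xyz,z^2\rangle$, while $\varphi$ depends only on differences of $x^2,y^2,z^2$. Also $\nabla^2D$ has degree four and is odd in six planes, so it vanishes.

For family C, the function $\Pi$ is affine in $\mathbf r$ and $\langle\Pi,\Pi\rangle=0$. Hence $\log\Pi$ and all $C_k$ are harmonic. Differentiating (6) gives
$$\partial_wC_k=h_{k-1},\qquad \partial_zC_k=2h_{k-2},\qquad \partial_{\bar w}C_k=-h_{k-3},\tag{7}$$
and so
$$\langle C_k,C_k\rangle=4\left(h_{k-2}^2-h_{k-1}h_{k-3}\right).\tag{8}$$
The imaginary part of the left side is $2\langle\eta,\varphi\rangle$, so we must show that (8) is real.

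Write $\Pi=\prod_{i=1}^4(1-\lambda_is)$, so that $\prod\lambda_i=1$. The polynomial $s^4\Pi(-1/s)$ is $\Pi$ with its coefficients conjugated. Thus the $\bar\lambda_i$ are the numbers $-1/\lambda_i$ in some order. By the Jacobi–Trudi identity [9], the bracket in (8) is the Schur function
$$s_{(k-2,k-2)}(\lambda)=\frac{\det(\lambda_i^{k+1},\lambda_i^{k},\lambda_i,1)}{\det(\lambda_i^3,\lambda_i^2,\lambda_i,1)} .$$
It has even degree. When $\prod\lambda_i=1$ it is unchanged by $\lambda\to1/\lambda$, as one sees by reversing the columns. It is therefore real.

### B. Potentials and solutions: cubic NLS equation

Each pair, combined with any solution of (2), solves (1) with the potentials (4). For family C,
$$g=|h_{k-1}-\bar h_{k-3}|^2+4(\operatorname{Re}h_{k-2})^2 .$$
Take $p=3$, $G_3=-1$, $G_q=0$ and $\mu=-1$. Then
$$\psi=\sqrt2\,\operatorname{sech}(\operatorname{Re}C_k)\,e^{i\operatorname{Im}C_k},\qquad g_3=-\tfrac12g,\qquad v=\tfrac12\langle C_k,C_k\rangle .\tag{9}$$

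For $k=3$ we obtain a flow in a uniform field:
$$\eta=\tfrac13x^3-xy^2+2xz-x,\qquad \varphi=x^2y-\tfrac13y^3+2yz+y,\qquad v=-4z .$$
For $k=4$ we obtain a flow in a harmonic trap:
$$\varphi=xy(x^2-y^2+4z),\qquad v=2(x^2+y^2)+8z^2 .$$
As in [3], these solutions are bounded but do not decay in all directions.

**Corollary.** *Suppose that an admissible pair has $g$ of polynomial growth, and that $v$ is a quadratic polynomial with positive definite quadratic part. Then the pair is equivalent to $(\operatorname{Re}C_4,\operatorname{Im}C_4)$, and the trap frequencies are in the ratio $1:1:2$.*

*Proof.* By (4), $\mu<0$ and both functions are polynomials. If their degrees differ, the larger degree is two. One function is then linear, and $v$ is constant along its gradient, which is excluded.

For equal degrees, Table I leaves family C and family A with $b=0$. In the latter $v$ is independent of $z$. In family C the terms of $v$ of degree $2k-2$ must cancel, so $v$ is a multiple of (8). That polynomial contains $z^{k-2}$, by (16) below, and is linear for $k=3$. Hence $k=4$. ∎

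## IV. Homogeneous surfaces

The leading forms of an admissible polynomial pair are again admissible. We therefore begin with homogeneous pairs $P,Q$ of degrees $m,n$.

**Proposition.** *Up to equivalence, the homogeneous admissible pairs are:*

- (a) $\operatorname{Re}w^k$ and $z$, with $k\ge1$;
- (b) $\operatorname{Re}w^k$ and $z\operatorname{Im}w^k$, with $k\ge2$;
- (c) $xyz$ and a nondegenerate, traceless, diagonal quadratic form;
- (d) $xyz$ and $D$;
- (e) $\operatorname{Re}w^k$ and $\operatorname{Im}w^k$, with $k\ge2$.

### A. Binary forms

Let $\mathcal P(s)$ and $\mathcal Q(s)$ be the values of $P$ and $Q$ at the complex null vector $\zeta(s)$ with $(w,z,\bar w)=(1,s,-s^2)$. We regard them as binary forms of degrees $M=2m$ and $N=2n$, so roots at $s=\infty$ are counted.

This restriction is the classical isomorphism between harmonic forms of degree $m$ and binary forms of degree $2m$. Complex rotations correspond to Möbius maps of $s$, and real rotations already act transitively. A component of spin $l$ corresponds to $s^{m-l}$. For real $P$ the roots come in antipodal pairs of equal multiplicity, so no multiplicity exceeds $m$.

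Write $(M)_r=M(M-1)\cdots(M-r+1)$. By the Clebsch–Gordan rule [10], every equivariant bilinear map to binary forms of degree $M+N-2r$ is a multiple of the $r$th transvectant. For even $r\le\min(M,N)$, the restriction of $(\nabla^2)^{r/2}(PQ)$ to $\zeta(s)$ is such a map. It is nonzero, as $P=w^m$, $Q=\bar w^n$ shows. An admissible pair thus has vanishing even transvectants:
$$\sum_{i=0}^r(-1)^i\binom ri\frac{\mathcal P^{(r-i)}\mathcal Q^{(i)}}{(M)_{r-i}(N)_i}=0,\qquad r=2,4,\dots,\min(M,N).\tag{10}$$

### B. Multiplicities of the roots

**Lemma 1.** *Let $\mathcal P$ and $\mathcal Q$ vanish at a point to orders $a,b\ge0$. Then either $a+b\le1$ or, after possibly exchanging $P$ and $Q$, we have $(a,b)=(1,2)$ and $m=2n-1$.*

*Proof.* Rotate the point to $s=0$. The largest spins in $P$ and $Q$ are then $k=m-a\ge0$ and $l=n-b\ge0$. The components with these spins have orthogonal gradients.

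On the unit sphere these components are multiples of $w^kU(z)$ and $w^lV(z)$, where $U,V$ are monic Gegenbauer polynomials of degrees $a,b$. They have definite parity, and their zeros are simple and lie in $(-1,1)$. Set
$$\tilde U=(1-z^2)U'-kzU,\qquad \tilde V=(1-z^2)V'-lzV .$$
These have leading terms $-mz^{a+1}$ and $-nz^{b+1}$, and are coprime to $U$ and $V$ respectively. Orthogonality and the Laplace equation read
$$\tilde U\tilde V=\left[kl-mn(1-z^2)\right]UV,\tag{11}$$
$$(1-z^2)\tilde U'-kz\tilde U=\left[k^2-m(m+1)(1-z^2)\right]U,\tag{12}$$
with the analogue of (12) for $V$.

By (11), $U$ divides $\tilde V$ and $V$ divides $\tilde U$. Hence $|a-b|\le1$. If $a=b$, parity gives $\tilde U=-mzV$ and $\tilde V=-nzU$. Then $kl=mn$, so $a=b=0$.

It remains to treat $b=a+1\ge2$. Now $\tilde U=-mV$, so $U$ and $V$ are coprime. Also $\tilde V=EU$ with $E=n(1-z^2)-kl/m$. The left side of (12) equals $-m[\tilde V+(l-k)zV]$, so $U$ divides $(l-k)z$.

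If $k=l$, the analogue of (12) shows that $V$ divides $(1-z^2)E'U+E\tilde U$. Then $V$ divides $z$, contrary to $b\ge2$. Hence $U=z$ and $\tilde U=1-mz^2$. The quadratic Gegenbauer polynomial is $V=z^2-1/(2n-1)$, so $m=2n-1$. ∎

### C. Mirror planes

Call a real plane a *mirror of $P$* if reflection in it sends $(P,Q)$ to $(-P,Q)$. Mirrors of $Q$ are defined symmetrically.

**Lemma 2.** *Let $m,n\ge2$ and $n\ne2m-1$. If $s_0$ is a simple root of $\mathcal P$ and is not a root of $\mathcal Q$, then the real plane whose complexification contains $\zeta(s_0)$ is a mirror of $P$.*

*Proof.* After scaling and a complex rotation, we may assume that
$$\mathcal P=s\Big(1+\sum_{j\ge1}a_js^j\Big),\qquad \mathcal Q=1+\sum_{j\ge1}b_js^j,\qquad b_1=0 .$$
The last condition is achieved by a map $s\to s/(1+\gamma s)$.

Suppose that $j$ is the least odd index with $(a_j,b_j)\ne(0,0)$. For even $r\le\min(M,N,j+1)$, the coefficient of $s^{j+1-r}$ in (10) gives
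$$M(j+1)a_j+\theta_rb_j=0,\qquad \theta_r=\frac{(M)_r}{(N)_r}\left[M(j+1-r)-r(N+1-r)\right].$$
Taking $r=2$ shows that $b_j\neq0$. Thus $j\ge3$, and all these $\theta_r$ are equal. After cancelling the odd factor $M+N-5$, the equation $\theta_2=\theta_4$ becomes
$$m(m-n)(j-3)=(2n-3)(2m-n-1).\tag{13}$$
The right side is nonzero, so $j\ge5$.

If $n=2$, the two sides of (13) have different parity. If $m=2$ and $n\ge4$, then $n-2$ divides the left side and is coprime to the right side. The case $(m,n)=(2,3)$ is excluded by hypothesis.

So $m,n\ge3$, and we also have $\theta_4=\theta_6$. After cancelling $M+N-9$, this reads
$$m(m-n)(j-5)=(2n-5)(3m-2n-2).$$
Subtracting it from (13) gives $(m-n-1)(2m+2n-7)=0$. Hence $m=n+1$, and (13) gives $j=2n$. This contradicts the oddness of $j$.

Thus $\mathcal P$ is odd and $\mathcal Q$ is even. The map $s\to-s$ comes from $z\to-z$. Undoing the rotation, we obtain a complex orthogonal reflection sending $(P,Q)$ to $(-P,Q)$. Its plane $\ell=0$ contains $\zeta(s_0)$, and $\ell$ divides $P$.

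If this plane were not real, then $P=|\ell|^2S$ with $S$ real, and $\int_{S^2}PS>0$. This is impossible, because a harmonic form is orthogonal on the sphere to all polynomials of lower degree. ∎

### D. Proof of the Proposition

Let $m\ge n$. If $n=1$, we get (a). Assume $n\ge2$, and note that each real plane contains exactly two null directions.

*The case $m\ne2n-1$.* By Lemma 1, all roots of $\mathcal P\mathcal Q$ are simple. By Lemma 2, $P$ has $m$ mirrors and $Q$ has $n$. Each form is therefore the product of the equations of its mirrors. Every one of these reflections preserves both sets of mirrors. So the $m+n$ planes are the mirrors of a finite reflection group, split into two invariant sets of at least two planes each.

We use the classification of such groups in $\mathbb R^3$ [11]. The groups $A_3$ and $H_3$ have one orbit of mirrors. The group $B_3$ has two, which gives (d). A dihedral group has one orbit or two equal ones, which gives (e). Its product with $A_1$ adds the plane $z=0$, which gives (b).

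*The case $m=2n-1$.* By Lemma 1, all roots of $\mathcal P$ are simple, and at most $n$ of them are roots of $\mathcal Q$. So $P$ has at least $(3n-2)/2$ mirrors.

Suppose that two of them are not perpendicular. Their reflections compose to a rotation of finite order $j\ge3$ that preserves $P$ and $Q$. Take its axis as the $z$-axis. The largest spins $m-a$ and $n-b$ are multiples of $j$, and hence so is
$$2(n-b)-(m-a)=1+a-2b .$$
By Lemma 1 this number is $\pm1$ or $\pm2$, a contradiction.

There are therefore at most three mirrors, which forces $n=2$ and $m=3$. Take two of them as $x=0$ and $y=0$. Then $P$ is a multiple of $xyz$ and $Q$ is diagonal. This is (c), or (b) with $k=2$ if $Q$ is degenerate. ∎

## V. General surfaces

We first find all polynomial pairs with the leading forms (a)–(e), ignoring additive constants. In case (a), $\varphi=z$ and $\eta_z=0$, so the pair is in family A.

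### A. Leading forms (b)

We use induction on $j=1,\dots,k$. Suppose that
$$\eta=\operatorname{Re}F+X+\cdots,\qquad \varphi=(z-z_0)\operatorname{Im}F+Y+\cdots .$$
Here $F(w)$ is monic of degree $k$, $X$ and $Y$ are real harmonic forms of degrees $k-j$ and $k+1-j$, and the dots denote lower degrees. The terms of degree $2k-1-j$ in $\langle\eta,\varphi\rangle=0$ give
$$\operatorname{Im}(w^{k-1}S)=0,\qquad S=2k(zX+iY)_{\bar w}+wX_z .$$

A real polynomial divisible by $w^{k-1}$ is also divisible by $\bar w^{k-1}$. Since $S$ has degree $k-j$, it vanishes for $j>1$. For $j=1$ it is a real multiple of $\bar w^{k-1}$. Changing $z_0$ then adds a multiple of $\operatorname{Im}w^k$ to $Y$, and we use this to make $S=0$.

By harmonicity and Euler's identity, $\operatorname{Re}S_w=0$ becomes
$$(k+1)zX_{zz}=(k+1-j)X_z .$$
The ratio $(k+1-j)/(k+1)$ is not an integer, so $X_z=0$. Now $zX+iY$ is harmonic and independent of $\bar w$, and its real part vanishes on $z=0$. It therefore equals $\alpha zw^{k-j}$. Replacing $F$ by $F+\alpha w^{k-j}$ completes the step. The pair is in family A.

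### B. Leading forms (c) and (d)

In case (c), a translation makes the quadratic function homogeneous. Each homogeneous component of the other function is then orthogonal to it. By the Proposition, the components of degrees one and two vanish.

In case (d), a translation gives
$$\eta=xyz+X_2+X_1,\qquad X_2=a_1x^2+a_2y^2+a_3z^2,\qquad X_1=c_1x+c_2y+c_3z,$$
with $a_1+a_2+a_3=0$. Let $\Lambda R=(R_{yy}-R_{zz})|_{y=z=0}$. Direct differentiation shows that $\Lambda\langle xyz,Y\rangle=0$ for every $Y$. Up to terms of order four in $(y,z)$ we have $D=x^4(z^2-y^2)$. Hence
$$\Lambda\langle X_2,D\rangle=-24a_1x^4,\qquad \Lambda\langle X_1,D\rangle=-16c_1x^3 .$$

Applying $\Lambda$ to the terms of degree six in $\langle\eta,\varphi\rangle=0$ gives $a_1=0$. By cyclic symmetry, $X_2=0$. The terms of degree five then give $X_1=0$ in the same way. So $\eta=xyz$, and the Proposition applies to each homogeneous component of $\varphi$. In both cases the pair is in family B.

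### C. Leading forms (e)

Normalize $\Psi=\eta+i\varphi=w^k/k+\cdots$. Orthogonality means that $\langle\Psi,\Psi\rangle$ is real. If $\Psi$ depends only on $w$, the pair is in family A.

Otherwise give $w,z,\bar w$ the *weights* $1,\tau,2\tau-1$. Here $\tau>1$ is the largest number for which no monomial of $\Psi$ has weight above $k$. Both $\nabla^2$ and $\langle\cdot,\cdot\rangle$ lower weights by $2\tau$. Call a polynomial *tame* if none of its monomials has positive spin. We use three facts.

1. If a real polynomial has no weights above $\nu$, its part of weight $\nu$ is tame. Indeed, a monomial of degree $d$ and spin $l$ has weight $\tau d-(\tau-1)l$, and conjugation reverses the spin.
2. On $\bar w=0$, a tame polynomial depends only on $z$.
3. Let $Z$ have leading form $w^k/k$, and let $X\neq0$ be harmonic, of pure weight and of degree $d<k$. If $\langle Z,X\rangle$ is tame, then the leading form $Y$ of $X$ is a multiple of $w^d$ or $zw^{d-1}$. Indeed, the part of $\langle Z,X\rangle$ of degree $k+d-2$ is $2w^{k-1}Y_{\bar w}$. Its spins are positive, so $Y_{\bar w}=0$.

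*Step 1: the value of $\tau$.* Let $\Psi_0=w^k/k+X$ be the part of $\Psi$ of weight $k$. The choice of $\tau$ gives $X\ne0$. By fact 1,
$$\langle\Psi_0,\Psi_0\rangle=2\langle w^k/k+X/2,\,X\rangle$$
is tame. By fact 3, the leading form of $X$ is $czw^{k-\tau}$ with $c\ne0$. So $\tau$ is an integer and $2\le\tau\le k$.

If $\tau=k$, then $\Psi=F(w)+cz$ with $c^2$ real, and the pair is equivalent to one in family A. Assume now that $\tau<k$, so $k\ge3$. Write $\Psi_0=H(w,z)+\bar wH_1(w,z)+O(\bar w^2)$. Harmonicity and fact 2 give
$$4H_1=\gamma(z)-\int_0^wH_{zz}\,dw,\qquad 4H_wH_1+H_z^2=\kappa(z).\tag{14}$$
Counting weights shows that $\gamma=0$ unless $\tau$ divides $k+1$.

Let $\alpha z^Jw^l$ be the term of $H$ of lowest order in $w$. Then $J\ge1$ and $l=k-\tau J$. We examine the second equation in (14).

- If $\gamma\ne0$, then $\tau$ divides $l+1$, so $l\geq1$. The lowest term is $l\alpha\gamma z^Jw^{l-1}$. Hence $l=1$ and $\tau=2$.
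- If $\gamma=0$ and $l\ge1$, the coefficient of $w^{2l}$ is $\alpha^2z^{2J-2}\left[J^2-\frac{l}{l+1}J(J-1)\right]$. This is nonzero, so the case cannot occur.
- If $\gamma=0$ and $l=0$, then $J\ge2$. Let $\beta z^{J-j}w^{\tau j}$ be the next nonzero term of $H$. The coefficient of $w^{\tau j}$ gives $2(J-j)=\tau j(J-1)$, which forces $\tau=2$.

Thus $\tau=2$.

*Step 2: the part of highest weight.* Dilate space, rotate it about the $z$-axis and multiply $\Psi$ by a complex constant $\sigma$, so that
$$\Psi_0=w^k/k+2zw^{k-2}+\cdots .$$
Now $\sigma^{-2}\langle\Psi,\Psi\rangle$ is real.

Let $K$ be the part of $C_k$ of weight $k$, obtained by dropping $s^4$ from $\Pi$. It begins with the same two terms, and $C_k-K$ has weights at most $k-4$. Since (8) is real, $\langle K,K\rangle$ is tame. Hence $\langle\Psi_0+K,\Psi_0-K\rangle$ is tame. The difference $\Psi_0-K$ contains neither $w^k$ nor $zw^{k-2}$, so fact 3 gives $\Psi_0=K$.

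Define polynomials $u_j$, monic of degree $j$ in $w$, by
$$u_0=1,\qquad u_1=w,\qquad u_j=wu_{j-1}+2zu_{j-2}.\tag{15}$$
On $\bar w=0$, the derivatives of $K$ are given by (7) with $u_j$ in place of $h_j$. By induction from (15),
$$\tfrac14\langle K,K\rangle\big|_{\bar w=0}=u_{k-2}^2-u_{k-1}u_{k-3}=(-2z)^{k-2}.\tag{16}$$
So the coefficient of $z^{k-2}$ in $\langle\Psi,\Psi\rangle$ is real and nonzero, and $\sigma^2$ is real. Multiplication by $\sigma$ was therefore an equivalence, and $\langle\Psi,\Psi\rangle$ is still real.

*Step 3: lower weights.* A translation in $(x,y)$ removes the monomial $w^{k-1}$ from $\Psi$. A translation in $z$ then makes the coefficient of $w^{k-2}$ purely imaginary. Neither changes $\Psi_0$.

Suppose that $\Psi-C_k$ is not constant. Let $X$ be its part of highest weight $j$, where $1\le j\le k-1$. The real polynomial $\langle\Psi,\Psi\rangle-\langle C_k,C_k\rangle$ has no weights above $k+j-4$. Its part of that weight is $2\langle K,X\rangle$, which is therefore tame.

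Put $X'=X-\beta K_z$. If $j=k-2$, choose the purely imaginary $\beta$ that removes $w^{k-2}$. Otherwise take $\beta=0$. Since $2\langle K,K_z\rangle=\partial_z\langle K,K\rangle$ is tame, so is $\langle K,X'\rangle$.

Write $X'=E+\bar wE_1+O(\bar w^2)$. Our normalizations give $\deg_wE\le k-3$. By fact 2, there is a function $\kappa_1(z)$ with
$$u_{k-1}E_1-u_{k-3}E_w+u_{k-2}E_z=\kappa_1(z).$$
Multiply by $2z$, and use (15) together with $wE_w+2zE_z=jE$. This gives
$$u_{k-1}(2zE_1-E_w)+ju_{k-2}E=2z\kappa_1 .$$
Fix $z\ne0$ and multiply by $u_{k-2}$. By (16),
$$j(-2z)^{k-2}E\equiv2z\kappa_1u_{k-2}\pmod{u_{k-1}} .$$
Both sides have degree below $k-1$ in $w$, so they are equal. Since $\deg_wE<k-2$, we get $\kappa_1=0$ and $E=0$.

Thus $\bar w$ divides $X'$, and fact 3 gives $X'=0$. Hence $X=\beta K_z$. By (16), the coefficient of $z^{k-3}$ in $2\langle K,X\rangle$ is $4\beta(k-2)(-2)^{k-2}$. It must be real, so $\beta=0$ and $X=0$, a contradiction. The pair is in family C.

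### D. Nonpolynomial surfaces

It remains to treat a polynomial $\eta$ with an arbitrary harmonic partner $\varphi$. If $\eta$ is linear, we may take $\eta=z$. Then $\varphi=\operatorname{Re}F(w)$ with $F$ entire, which is family A after an exchange. The next lemma finishes the proof of the Theorem. It uses rescaling at points of maximum modulus, as in Wiman–Valiron theory [12].

**Lemma 3.** *If $(\eta,\varphi)$ is admissible and $\eta$ is a polynomial of degree $m\ge2$, then $\varphi$ is a polynomial.*

*Proof.* Let $P$ be the leading form of $\eta$. Applying $\nabla^2$ to $\langle\eta,\varphi\rangle=0$ a total of $m-1$ times gives $P(\nabla)\varphi=0$.

The set $\mathcal Z$ of nonzero $\nu\in\mathbb C^3$ with $\nu\cdot\nu=P(\nu)=0$ lies on finitely many lines. For such $\nu$, the polynomial $\nu\cdot\nabla P$ is nonzero. Otherwise the real harmonic form $P$ would be constant along $\operatorname{Re}\nu$ and $\operatorname{Im}\nu$, and so would be linear.

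As $A$ ranges over positive definite Hermitian matrices, $A\bar\nu$ fills an open subset of a real hyperplane of $\mathbb C^3$. No nonzero holomorphic polynomial vanishes on such a set. A generic $A$ therefore satisfies
$$\nu\cdot(\nabla P)(A\bar\nu)\ne0\qquad\text{for all }\nu\in\mathcal Z .\tag{17}$$
Fix such an $A$ and put $\|\xi\|^2=\bar\xi\cdot A^{-1}\xi$.

Being harmonic on $\mathbb R^3$, $\varphi$ extends to an entire function on $\mathbb C^3$. Suppose that it is not a polynomial. Then
$$L(s)=\log\max_{\|\xi\|=1}|\varphi(e^s\xi)|$$
is increasing, convex and superlinear. Choose a maximizing point $\xi_s$, and let $N(s)$ be the derivative of $s'\mapsto\log|\varphi(e^{s'}\xi_s)|$ at $s'=s$. This is a subgradient of $L$, so $N(s)$ is nondecreasing and tends to infinity.

There is a sequence $s\to\infty$ along which $N(s+N(s)^{-1/2})\le2N(s)$. Otherwise, iterating $s\mapsto s+N(s)^{-1/2}$ would make $N$ unbounded on a bounded interval. Along a subsequence, $\xi_s\to\xi$. Put $\nu=\overline{A^{-1}\xi}$ and
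$$V_s(\mathbf y)=\frac{\varphi\big(e^s(\xi_s+\mathbf y/N(s))\big)}{\varphi(e^s\xi_s)} .$$
Since $N(s)\log\|\xi_s+\mathbf y/N(s)\|\to\operatorname{Re}(\nu\cdot\mathbf y)$, we have, locally uniformly,
$$\log|V_s(\mathbf y)|\le2\max\{\operatorname{Re}(\nu\cdot\mathbf y),0\}+o(1).$$

By Montel's theorem, a subsequence converges to an entire function $V$. It is bounded on each complex plane $\nu\cdot\mathbf y=\text{const}$, so $V=W(\nu\cdot\mathbf y)$. The definition of $N$ gives $\operatorname{Re}W'(0)=1$. Since $W$ is nonconstant and bounded on a half-plane, it is not a polynomial.

The equations $\nabla^2V=P(\nabla)V=0$ now force $\nu\in\mathcal Z$. Orthogonality at the points $e^s\xi_s$ gives $\nu\cdot\nabla P(\xi)=0$ in the limit. As $\xi=A\bar\nu$, this contradicts (17). ∎

## VI. Time-dependent and generalized reductions

The lens transformation [2] makes every pair $(\eta_0,\varphi_0)$ of Table I time dependent. For smooth $R(t)>0$ and $a(t)$, the functions
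$$\eta=\eta_0(\mathbf r/R),\qquad \varphi=\frac{\dot R}{2R}\,r^2+a\,\varphi_0(\mathbf r/R),\qquad \rho=R^{-3/2}$$
solve (3). Indeed, $\nabla^2\varphi=3\dot R/R$ and $\nabla\varphi\cdot\nabla\eta=(\dot R/R)\,\mathbf r\cdot\nabla\eta=-\eta_t$.

There are also motions that are not dilations. For holomorphic $F$ and any smooth real $\theta(t)$, take
$$\eta=z+\operatorname{Re}\left(e^{i\theta}F(w)\right),\qquad \varphi=\dot\theta\,z\operatorname{Im}\left(e^{i\theta}F(w)\right),\qquad\rho=1 .$$
Both functions are harmonic, and $\nabla\varphi\cdot\nabla\eta=\dot\theta\operatorname{Im}(e^{i\theta}F)=-\eta_t$.

Finally, stationary reductions with nonuniform $\rho$ satisfy [3]
$$\nabla\cdot(\rho^2\nabla\eta)=\nabla\cdot(\rho^2\nabla\varphi)=\nabla\eta\cdot\nabla\varphi=0 .$$
If $\rho^2=f_1'(\eta)f_2'(\varphi)$ with $f_1',f_2'>0$, these equations say exactly that $(f_1(\eta),f_2(\varphi))$ satisfies (5). The Theorem thus classifies these reductions too, whenever one of the two transformed functions is a polynomial.

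## VII. Conclusions

Table I contains every stationary reduction of the Yan–Konotop type with uniform $\rho$, a nonconstant phase and a nonlinearity of polynomial growth. No bound on the degree and no assumption on the linear potential is needed. The Chebyshev family gives fully three-dimensional flows in every degree $k\ge3$, including flows in a uniform field and in a $1:1:2$ harmonic trap.

We have not classified pairs in which both functions are transcendental, pairs defined only on a subdomain, or time-dependent reductions. The stability of the flows also remains open.

## References

1. J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik and V. V. Konotop, Phys. Rev. Lett. **100**, 164102 (2008).
2. V. M. Pérez-García, P. J. Torres and V. V. Konotop, Physica D **221**, 31 (2006).
3. Z. Yan and V. V. Konotop, Phys. Rev. E **80**, 036607 (2009); arXiv:1704.02547.
4. T. A. Elkins, Proc. Amer. Math. Soc. **8**, 500 (1957).
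5. P. Baird and J. C. Wood, Math. Ann. **280**, 579 (1988).
6. D. Mangoubi and A. Weller Weiser, *Harmonic functions vanishing on a cone*, arXiv:1703.09905.
7. V. Gichev, *Factorization of special harmonic polynomials of three variables*, arXiv:1910.12265, Sec. 1.1.
8. M. E. Hoffman and W. D. Withers, Trans. Amer. Math. Soc. **308**, 91 (1988).
9. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. I.3.
10. P. J. Olver, *Classical Invariant Theory* (Cambridge University Press, 1999).
11. J. E. Humphreys, *Reflection Groups and Coxeter Groups* (Cambridge University Press, 1990), Chaps. 1–2.
12. W. K. Hayman, Canad. Math. Bull. **17**, 317 (1974).
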